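\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1.2in, bottom=1.5in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A subquadratic bound on the sum of $L_1$ influences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $L_1$ influences of a bounded polynomial of degree $d$ on the discrete cube sum to $O(d^{2-1/400})$, so the bound $d^2$ of Filmus, Hatami, Keller and Lifshitz does not have the optimal exponent. We also obtain an exponential tail bound for the sensitivity at the same scale.
\end{abstract}

\maketitle

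{\footnotesize
\noindent {\em 2020 Mathematics Subject Classification.} Primary 42C10; Secondary 41A17, 60E15.

\noindent {\em Key words.} Influence, sensitivity, bounded polynomial, Hamming cube, complex hypercontractivity, random restriction
}

\section*{Introduction}

The sensitivity of a function $f:\{-1,1\}^n\to\R$ at a point $x$ is $s_f(x)=\frac12\sum_{j=1}^n|f(x)-f(x^{\oplus j})|$, where $x^{\oplus j}$ is $x$ with the $j$-th sign flipped. We identify $f$ with its multilinear extension to $\R^n$, so that $s_f=\sum_j|\partial_jf|$ on the cube, and by the degree of $f$ we mean the degree of this extension. All norms $\|\cdot\|_p$ refer to the uniform probability measure. The number $\|\partial_jf\|_1$ is the $L_1$ influence of the $j$-th variable. We study how large the sum $\sum_j\|\partial_jf\|_1=\E s_f$ can be when $f$ has degree at most $d$ and takes values in $[-1,1]$. If $f$ takes only the values $\pm1$, then $|\partial_jf|=|\partial_jf|^2$, and Parseval's identity gives the sharp bound $d$. For general bounded $f$, orthogonality gives no bound independent of $n$.

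Aaronson and Ambainis \cite{AA} asked whether $\E s_f$ is at most polynomial in $d$. Ba\v{c}kurs and Bavarian \cite{BB} showed that it is $O(d^3)$. Filmus, Hatami, Keller and Lifshitz \cite{FHKL} lowered this to $d^2$, obtained better bounds for homogeneous and for monotone functions, and conjectured a linear bound in general. As far as we know, the order $d^2$ has not been improved since. There is a natural obstacle. What is proved in \cite{FHKL} is the pointwise inequality $s_f(x)\le d^2$ (a version of which enters the recent proof of the Aaronson--Ambainis conjecture in \cite{Tur}), and this inequality is sharp: if $f$ is the $d$-th Chebyshev polynomial of $\frac1n(x_1+\ldots+x_n)$, then $s_f(1,\ldots,1)\to d^2$ as $n\to\infty$.

In this note we show that the average sensitivity is smaller by a power of $d$. The main ingredient is a comparison of moments for random restrictions. For $B\subset[n]=\{1,\ldots,n\}$ and $x\in\{-1,1\}^n$, let $f_{B,x}$ be the function on $\{-1,1\}^B$ obtained from $f$ by fixing the variables outside $B$ according to $x$. Call $B$ \emph{$t$-random} if it contains each index independently with probability $t$. We put
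\[
M_{p,t}(f)=\E\|f_{B,x}\|_p,
\]
where $B$ is $t$-random and $x$ is uniform and independent of $B$. Thus $M_{1,t}(f)=\|f\|_1$, and $M_{2,t}(f)$ lies between $\|f\|_1$ and $\|f\|_2$. For $z\in\C$, the noise operator is $T_zf(x)=f(zx)$. Throughout, $d\geq1$ and
\[
\gamma=\frac{200}{399}=\frac12+\frac1{798}.
\]

\begin{theorem}\label{thm:restr}
There is a universal constant $K$ such that for every $f:\{-1,1\}^n\to\R$ of degree at most $d$ and every $0<t\le\frac12$,
\begin{equation}\label{eq:restr}
M_{2,t}(f)\le e^{Kdt^\gamma}\|f\|_1\qquad\text{and}\qquad \|f\|_1\le e^{Kdt^\gamma}\|T_{1-t}f\|_1.
\end{equation}
\end{theorem}

What matters is that $\gamma>\frac12$. Applying \eqref{eq:restr} to products of partial derivatives, we arrive at our main result.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that for every $f:\{-1,1\}^n\to[-1,1]$ of degree at most $d$ and every $p\ge1$,
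\begin{equation}\label{eq:main}
\|s_f\|_p\le Cp\,d^{\,2-1/400}.
\end{equation}
In particular,
\[
\sum_{j=1}^n\|\partial_jf\|_1\le Cd^{\,2-1/400}\qquad\text{and}\qquad \PP\left(s_f>\lambda d^{\,2-1/400}\right)\le e^{1-\lambda/(eC)},\quad\lambda>0.
\]
\end{theorem}

\begin{remark}
For fixed $\varepsilon>0$, the inequality $s_f(x)>\varepsilon d^2$ can therefore hold only on a fraction $\exp\{-\Omega(d^{1/400})\}$ of the cube. The Chebyshev example shows that this exceptional set need not be empty.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} shows that the optimal exponent in the problem of Aaronson and Ambainis is less than $2$. It does not determine that exponent, and it does not decide the conjecture from \cite{FHKL}. The numerical constants are chosen to be easy to verify.
\end{remark}

\begin{remark}
The closest predecessor of Theorem \ref{thm:restr} is the work of Eskenazis and Ivanisvili \cite{EI}. They prove the second inequality in \eqref{eq:restr} with $\sqrt t$ in place of $t^\gamma$. In $L_p$ with $1<p<\infty$ they obtain a larger exponent, by conformally mapping the complement of the region where $T_z$ is a contraction. In $L_1$ this region collapses to $[-1,1]$ and the gain disappears. We keep their use of the maximum principle, but we apply complex noise only to a sparse random set of variables.
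\end{remark}

\section*{Noise on random subsets and proof of Theorem \ref{thm:restr}}

We use three classical facts. Let $0<\delta\le1$ and let $h$ be a function on a discrete cube of any dimension. The inequalities of Bonami \cite{Bon} and Beckner \cite{Bec} state, respectively, that
\begin{equation}\label{eq:hyper}
\|T_{\sqrt\delta}\,h\|_2\le\|h\|_{1+\delta}\qquad\text{and}\qquad\|T_{\pm i\sqrt\delta}\,h\|_{1+1/\delta}\le\|h\|_{1+\delta}.
\end{equation}
Moreover, if $f$ is real-valued and has degree at most $d$, then (Theorem 9.22 in \cite{OD})
\begin{equation}\label{eq:12}
\|f\|_2\le e^d\|f\|_1.
\end{equation}

As in Ivanisvili and Tkocz \cite{IT}, we combine Beckner's inequality with interpolation of moments. H\"older's inequality, applied first on $\{-1,1\}^B$ and then in $(B,x)$, gives
\begin{equation}\label{eq:holder}
M_{1+\delta,t}(f)\le\|f\|_1^{1-\theta}M_{2,t}(f)^\theta,\qquad\theta=\frac{2\delta}{1+\delta}.
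\end{equation}
For $B\subset[n]$, let $T_z^B$ be the linear operator which multiplies each monomial $\prod_{j\in S}x_j$ by $z^{|S\cap B|}$. Then $(T_z^Bf)_{B,x}=T_z(f_{B,x})$, and $T_0^B$ averages over the variables in $B$. If $B$ is $t$-random, then by independence
\begin{equation}\label{eq:average}
\E\, T_z^B=T_{1-t+tz}.
\end{equation}

Our first lemma lets the noise parameter leave the real axis. The angle gained is of order $\eta$, whereas the exponent paid for it is of order $\eta^2$. This is the source of the power saving.

\begin{lemma}\label{lm:complex}
Let $\|f\|_1=1$ and $t,\eta\in(0,1]$. Then $\|T_{1-t\pm i\eta t}f\|_1\le M_{2,t}(f)^{2\eta^2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:average}, the triangle inequality and the second inequality in \eqref{eq:hyper},
\[
\|T_{1-t\pm i\eta t}f\|_1\le\E\|T^B_{\pm i\eta}f\|_1=\E\|T_{\pm i\eta}(f_{B,x})\|_1\le M_{1+\eta^2,t}(f).
\]
Now apply \eqref{eq:holder}, noting that $\theta\le2\eta^2$ and $M_{2,t}(f)\ge1$.
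\end{proof}

The second lemma will allow us to bound $M_{2,t}(f)$, in turn, by $L_1$ norms of $T_zf$ with $z>1$. Write
\[
f_t=T_{1/(1-t)}f,\qquad 0<t<1.
\]
The norm $M_{2,t}$ is invariant under sign changes of the variables, and $T_{1-t}$ is an average of such sign changes. Hence
\begin{equation}\label{eq:monot}
M_{2,t}(f)\le M_{2,t}(f_t).
\end{equation}

\begin{lemma}\label{lm:real}
For $t,\delta\in(0,1)$, we have $M_{2,\delta t}(f_{\delta t})\le M_{1+\delta,t}(f_t)$.
\end{lemma}
\begin{proof}
Let $B$ be $t$-random, and form $A\subset B$ by keeping each element of $B$ independently with probability $\delta$. Let $x$ be uniform and independent of $(A,B)$. The set $A$ is $\delta t$-random. Given $A$, the indices outside $A$ lie outside $B$ independently, each with probability $\rho=\frac{1-t}{1-\delta t}$.

Fix $B$ and $x$, and expand $h=(f_t)_{B,x}$ as $h(y)=\sum_{S\subset B}a_S\prod_{j\in S}y_j$. The operator $T_0^{B\setminus A}$ retains exactly the terms with $S\subset A$. Thus, by the first inequality in \eqref{eq:hyper},
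\[
\E_A\big\|(T_0^{B\setminus A}f_t)_{A,x}\big\|_2\le\Big(\E_A\sum_{S\subset A}|a_S|^2\Big)^{1/2}=\Big(\sum_{S\subset B}\delta^{|S|}|a_S|^2\Big)^{1/2}\le\|h\|_{1+\delta}.
\]
We take the expectation over $B$ and $x$. The conditional expectation of $T_0^{B\setminus A}$ given $(A,x)$ is $T_\rho^{[n]\setminus A}$, so by the convexity of the norm,
\[
M_{1+\delta,t}(f_t)\ge\E\big\|(T_\rho^{[n]\setminus A}f_t)_{A,x}\big\|_2\ge\E\big\|(T_\rho f_t)_{A,x}\big\|_2.
\]
In the last step we used that $T_\rho$ is a contraction on $L_2(\{-1,1\}^A)$. It remains to note that $T_\rho f_t=f_{\delta t}$.
\end{proof}

To prove Theorem \ref{thm:restr}, we may assume that $\|f\|_1=1$. Consider
\[
U(w)=\log\|T_{1-w}f\|_1,\qquad w\in\C.
\]
This is the logarithm of a finite sum of moduli of polynomials in $w$, so it is subharmonic, and $U(0)=0$. By orthogonality and \eqref{eq:12}, $\|T_{1-w}f\|_1\le(1+|w|)^d\|f\|_2\le e^d(1+|w|)^d$, that is
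\begin{equation}\label{eq:crude}
U(w)\le d+d\log(1+|w|).
\end{equation}
Define
\[
a=\sup_{r>0}\frac{U(-r)}{r^\gamma}.
\]
For $r>0$ we have $U(-r)\ge0$, because $T_{1/(1+r)}$ is a contraction on $L_1$. Also, $U(-r)=O(r)$ as $r\to0$, with a constant depending on $f$. Together with \eqref{eq:crude}, this shows that $0\le a<\infty$. We shall bound $a$ in terms of itself.

\medskip
\paragraph{\emph{Step 1.}}
Let $\phi(t)=\log M_{2,t}(f_t)$ and $b=\max\{6.2a,\,50d\}$. We claim that
\begin{equation}\label{eq:phi}
\phi(t)\le bt^\gamma\qquad\text{for }0<t\le\tfrac1{100}.
\end{equation}
If $\frac1{400}<t\le\frac1{100}$, then $t^\gamma>0.04$ and $M_{2,t}(f_t)\le\|f_t\|_2\le(2e)^d$, so $\phi(t)\le2d\le bt^\gamma$. It therefore suffices to show that if \eqref{eq:phi} holds for some $t\le\frac1{100}$, then it holds for $t/4$. We have
\[
\log\|f_t\|_1=U\Big(-\frac t{1-t}\Big)\le\frac{100}{99}\,at^\gamma.
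\]
Lemma \ref{lm:real} and \eqref{eq:holder}, with $\delta=\frac14$ and $\theta=\frac25$, give
\[
\phi(t/4)\le\frac35\log\|f_t\|_1+\frac25\phi(t)\le(0.61a+0.4b)t^\gamma\le0.499\,bt^\gamma.
\]
Since $4^{-\gamma}=\frac12\cdot4^{-1/798}>0.499$, the claim follows.

\medskip
\paragraph{\emph{Step 2.}}
Let $\eta=\frac1{50}$ and $L=\max\{0.005a,\,13d\}$. We claim that
\begin{equation}\label{eq:rays}
U(w)\le L|w|^\gamma\qquad\text{for }w=t(1\pm i\eta),\ t\ge0.
\end{equation}
This is clear for $t=0$. For $0<t\le\frac1{100}$, Lemma \ref{lm:complex}, \eqref{eq:monot} and \eqref{eq:phi} yield
\[
U(w)\le2\eta^2\phi(t)\le0.0008\,b|w|^\gamma\le L|w|^\gamma.
\]
For $t>\frac1{100}$, we have $1\le11|w|^\gamma$ and $\log(1+|w|)\le|w|^\gamma/\gamma\le2|w|^\gamma$, so \eqref{eq:crude} gives $U(w)\le13d|w|^\gamma$.

\medskip
\paragraph{\emph{Step 3.}}
Let $\alpha=\arctan\eta>0.0199$. The rays in \eqref{eq:rays} form the boundary of the sector
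\[
D=\{w\neq0:\ |\arg(-w)|<\pi-\alpha\},
\]
which contains the negative half-axis. The function $H(w)=\Re\,(-w)^\gamma$, with the principal branch, is harmonic in $D$ and continuous on $\overline D$. It satisfies $H(w)\ge\kappa|w|^\gamma$ on $\overline D$, where
\[
\kappa=\cos\big(\gamma(\pi-\alpha)\big)=\sin\Big(\gamma\alpha-\frac\pi{798}\Big)>\sin(0.00995-0.00394)>0.006.
\]
The subharmonic function $U-\frac L\kappa H$ is nonpositive on $\partial D$ by \eqref{eq:rays}, and it tends to $-\infty$ at infinity by \eqref{eq:crude}. By the maximum principle, it is nonpositive in $D$. On the negative half-axis this means that
\[
a\le\frac L\kappa\le\max\Big\{\frac56a,\ 2200d\Big\}.
\]
As $a$ is finite, we conclude that $a\le2200d$, and hence $b\le14000d$.

\medskip
We take $K=14000$. The first inequality in \eqref{eq:restr} follows from \eqref{eq:monot} and \eqref{eq:phi} when $t\le\frac1{100}$, and from $M_{2,t}(f)\le\|f\|_2\le e^d$ otherwise. For the second one, observe that the bound on $a$ gives $\|T_{1+r}g\|_1\le e^{2200dr^\gamma}\|g\|_1$ for all $r>0$ and all real-valued $g$ of degree at most $d$. We use it with $g=T_{1-t}f$ and $r=\frac t{1-t}\le2t$.
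\hfill$\square$

\section*{Noise stability in $L_1$ and proof of Theorem \ref{thm:main}}

Let $X$ be uniform on $\{-1,1\}^n$, and let $Y$ be obtained from $X$ by resampling the coordinates in an independent $t$-random set $B$. By \eqref{eq:average}, $\E(g(Y)\,|\,X)=T_{1-t}g(X)$ for every $g$. Theorem \ref{thm:restr} implies that a polynomial of low degree changes little between $X$ and $Y$.

\begin{lemma}\label{lm:stab}
There is a universal constant $c\in(0,\frac12)$ such that if $g:\{-1,1\}^n\to\R$ has degree at most $m$, where $m\geq 1$, and $0<t\le cm^{-1/\gamma}$, then
\[
\E|g(X)-g(Y)|\le\frac14\|g\|_1.
\]
\end{lemma}
\begin{proof}
Let $u=\|g_{B,X}\|_2$ and $v=|T_0^Bg(X)|$, so that $v$ is the modulus of the mean of $g_{B,X}$ and $v\le u$. Given $B$ and the coordinates of $X$ outside $B$, the variables $g(X)$ and $g(Y)$ are independent and identically distributed, with variance $u^2-v^2$. By the Cauchy--Schwarz inequality, used twice,
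\[
\E|g(X)-g(Y)|\le\E\sqrt{2(u-v)(u+v)}\le\sqrt{2\big((\E u)^2-(\E v)^2\big)}.
\]
Here $\E u=M_{2,t}(g)$, and $\E v\ge\|T_{1-t}g\|_1$ by \eqref{eq:average}. Take $c=(200K)^{-1/\gamma}$, so that $Kmt^\gamma\le\frac1{200}$. By \eqref{eq:restr}, the right hand side is at most $\sqrt{2(e^{0.01}-e^{-0.01})}\,\|g\|_1\le\frac14\|g\|_1$.
\end{proof}

We also need a Bernstein inequality inside the solid cube. It is a special case of a result of Sarantopoulos \cite{Sar}, whose bounds were brought to this problem in \cite{FHKL}. We include the short proof.

\begin{lemma}\label{lm:bern}
Let $f:\{-1,1\}^n\to[-1,1]$ have degree at most $d$ and let $0<t\le1$. For every $x\in\{-1,1\}^n$,
\[
\sum_{j=1}^n|T_{1-t}\partial_jf(x)|\le\frac d{\sqrt t}.
\]
\end{lemma}
\begin{proof}
Let $\rho=1-t$ and $\sigma\in\{-1,1\}^n$. By multilinearity, $|f|\le1$ on $[-1,1]^n$. For real $\vartheta$, the point $\rho x\cos\vartheta+\sqrt{1-\rho^2}\,\sigma\sin\vartheta$ lies in $[-1,1]^n$, and the value of $f$ at this point is a trigonometric polynomial in $\vartheta$ of degree at most $d$. Bernstein's inequality at $\vartheta=0$ gives $\sqrt{1-\rho^2}\sum_j\sigma_j(\partial_jf)(\rho x)\le d$. Now maximise over $\sigma$ and use $1-\rho^2\ge t$.
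\end{proof}

Let $f$ be as in Theorem \ref{thm:main}. Suppose first that $p$ is an odd integer, and put $t=c(pd)^{-1/\gamma}$. Define $\sigma_j=\sgn\partial_jf(X)$ and
\[
S=\sum_{j=1}^n\sigma_j\partial_jf(X)=s_f(X),\qquad S'=\sum_{j=1}^n\sigma_j\partial_jf(Y).
\]
Since the $\sigma_j$ are functions of $X$, Lemma \ref{lm:bern} gives
\begin{equation}\label{eq:cond}
\E(S'\,|\,X)\le\frac d{\sqrt t}.
\end{equation}
For $J=(j_1,\ldots,j_p)\in[n]^p$, the function $g_J=\partial_{j_1}f\cdots\partial_{j_p}f$ on the cube has degree at most $pd$. Expanding the $p$-th powers and applying Lemma \ref{lm:stab} to each $g_J$, we obtain
\begin{equation}\label{eq:powers}
\E|S^p-(S')^p|\le\sum_J\E|g_J(X)-g_J(Y)|\le\frac14\sum_J\|g_J\|_1=\frac14\E S^p.
\end{equation}
Because $p$ is odd and $S\ge0$, we have
\[
S^{p-1}(S-S')\le2|S^p-(S')^p|.
\]
Indeed, the left hand side is nonpositive if $S'>S$, it is at most $S^p-(S')^p$ if $0\le S'\le S$, and it is at most $S^p+\max\{S,|S'|\}^p\le2(S^p+|S'|^p)$ if $S'<0$. Taking expectations and using \eqref{eq:powers}, we get $\E S^p-\E(S^{p-1}S')\le\frac12\E S^p$. Hence, by \eqref{eq:cond} and H\"older's inequality,
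\[
\E S^p\le2\,\E(S^{p-1}S')\le\frac{2d}{\sqrt t}\,\E S^{p-1}\le\frac{2d}{\sqrt t}\,(\E S^p)^{1-1/p}.
\]
Since $\frac1{2\gamma}=\frac{399}{400}$, this gives
\[
\|s_f\|_p\le\frac{2d}{\sqrt t}=\frac2{\sqrt c}\,d\,(pd)^{399/400}\le\frac2{\sqrt c}\,p\,d^{\,2-1/400}.
\]
For arbitrary $p\ge1$, the interval $[p,3p]$ contains an odd integer, so \eqref{eq:main} holds with $C=6/\sqrt c$. The bound on the sum of influences is the case $p=1$. The tail bound is trivial for $\lambda\le eC$, and for larger $\lambda$ it follows from \eqref{eq:main} and Markov's inequality with $p=\lambda/(eC)$.
\hfill$\square$

\end{document}
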